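\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bM}{{\mathbb{M}}}
\newcommand{\bN}{{\mathbb{N}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fJ}{{\mathfrak{J}}}
\newcommand{\fs}{{\mathfrak{s}}}
\newcommand{\rC}{\mathrm{C}}
\renewcommand{\phi}{\varphi}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title[Peaking and $\rC^*$-liminality by classical convexity]{Finite-dimensional
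boundary representations: peaking and $\rC^*$-liminality by classical convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Clou\^atre and
Thompson on finite-dimensional boundary representations, which concern support
projections, strongly peaking representations and $\rC^*$-liminality. The known
proofs depend on the Davidson--Kennedy dilation theorem, on matrix convexity and
on non-commutative peak interpolation. We replace these by two elementary
constructions. Boundary representations are obtained by maximizing a
well-ordered list of affine functions on a compact convex set, and peaking
elements are obtained from a telescoping series. The first construction also
gives a short proof that boundary representations completely norm every unital
operator space.
\end{abstract}
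\maketitle

\section{Introduction}\label{S:intro}

Much of the theory of a function algebra is organized around its Choquet
boundary. For a unital space $\M$ of Hilbert space operators, Arveson
\cite{arveson1969} proposed that this role be played by the \emph{boundary
representations}. These are the irreducible $*$-representations of $\rC^*(\M)$
that are determined, among unital completely positive maps, by their values on
$\M$. Their existence took a long time to establish. Hamana \cite{hamana1979}
constructed the $\rC^*$-envelope $\rC^*_e(\M)$ without them. After work of
Dritschel and McCullough \cite{DM2005}, they were shown to completely norm $\M$
by Arveson \cite{arveson2008} in the separable case, and by Davidson and Kennedy
\cite{DK2015} in general.

Clou\^atre and Thompson \cite{CT2020} studied the finite-dimensional boundary
representations, and their relation to the residual finite-dimensionality (RFD)
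of the envelope. Their paper has three main theorems
\cite[Theorems 1.1--1.3]{CT2020}, and our purpose is to prove all three from
textbook facts alone. They are formulated there for unital operator algebras. We
never use that $\M$ is an algebra, so we state them for unital operator spaces.
The terminology is recalled in the body of the paper.

\begin{theorem}\label{T:A}
Let $\M$ be a separable unital operator space. Let $\pi$ be a finite-dimensional
irreducible $*$-representation of $\rC^*_e(\M)$ whose support projection
$\fs_\pi$ belongs to $\M^{\perp\perp}\subset\rC^*_e(\M)^{**}$. Then, $\pi$ is
both a locally peaking representation and a boundary representation for $\M$.
\end{theorem}

\begin{theorem}\label{T:B}
Let $\M$ be a unital operator space whose $\rC^*$-envelope is RFD. Then, every
strongly peaking representation for $\rC^*_e(\M)$ is finite-dimensional and is a
boundary representation for $\M$.
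\end{theorem}

\begin{theorem}\label{T:C}
For a unital operator space $\M$, each of the following statements implies the
next.
\begin{enumerate}[{\rm (i)}]
\item The space $\M$ is $\rC^*$-liminal.
\item All matrix states of $\M$ are locally finite-dimensional.
\item The $\rC^*$-envelope of $\M$ is RFD.
\end{enumerate}
\end{theorem}

The existing proofs rest on three bodies of work. All of them use the theorem of
Davidson and Kennedy that pure maps dilate to boundary representations, along
with results of Kleski \cite{kleski2014} and Hopenwasser \cite{hopenwasser1973}.
Theorem \ref{T:A} also uses the theorems of Hay \cite{hay2007} and Read
\cite{read2011} on approximate units, and the sequel \cite{CT2022} relies on the
same argument. The shortest proofs of those two theorems that we know are due to
Blecher \cite{blecher2013}, who derives Read's theorem from the proximinality of
$M$-ideals. Finally, Theorem \ref{T:C} uses the matrix convex Minkowski theorem
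of Hartz and Lupini \cite{HL2021} and Farenick's description of matrix extreme
points \cite{farenick2000}.

None of these results is used below, nor is any result of \cite{CT2020}. Besides
basic $\rC^*$-algebra theory and the definition of the envelope, we need only
the theorems of Hahn--Banach, Krein--Milman, Minkowski and Stinespring, and
Arveson's extension theorem.

The paper is arranged as follows. Section \ref{S:prelim} contains the background.
In Section \ref{S:dilation} we show that on a finite-dimensional subspace of
$\M$, every matrix state is a compression of a finite direct sum of boundary
representations (Theorem \ref{T:dilation}). The boundary representations are
found by maximizing the quantities $\Tr\phi(w^*w)$ one after the other, where
$\phi$ is a completely positive map and $w$ runs through the words in
$\M\cup\M^*$ in order of length.

This argument has several antecedents. That maximizing norms of vectors forces a
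dilation to be trivial is the idea behind
\cite{agler1988},\cite{DM2005},\cite{arveson2008},\cite{DK2015}. In \cite{DK2015}
the Hilbert space is enlarged one dimension at a time, and the main difficulty is
to preserve purity at each step. Closest to our argument is the second proof of
Davidson and Kennedy \cite[Section 8]{DK2019}, which uses faces of a state space
and the dilation order of their non-commutative Choquet theory. Successive
maximization is a classical way to select an extreme point, and reductions of
matrix convexity to ordinary convexity appear in
\cite{WW1999},\cite{farenick2004},\cite{HL2021}. What we have not found elsewhere
is the observation that the explicit functions $\Tr\phi(w^*w)$ suffice. They
reduce the unique extension property to the Pythagorean theorem.

In Section \ref{S:peak} we prove Theorems \ref{T:A} and \ref{T:B}. As in Bishop's
construction of peak functions \cite{bishop1959}, our peaking element is a
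geometric series of approximate ones. We choose the terms so that their errors
telescope. Theorem \ref{T:C} is proved in Section \ref{S:liminal}.

\section{Operator algebraic background}\label{S:prelim}

Throughout, $\fA$ is a unital $\rC^*$-algebra and $\M\subset\fA$ is a
\emph{unital operator space}, that is, a norm-closed subspace containing the unit
$I$. We assume that $\fA=\rC^*(\M)$. Closedness of $\M$ is needed only to sum the
series in Proposition \ref{P:peak}. The entrywise action of a map $\phi$ on
$n\times n$ matrices is denoted by $\phi^{(n)}$, and $\cH^{(n)}$ is the direct
sum of $n$ copies of a Hilbert space $\cH$.

\subsection{Completely positive maps and matrix states}

Arveson's extension theorem says that a unital completely contractive map
$\M\to B(\cE)$ extends to a unital completely positive map $\fA\to B(\cE)$
\cite[Proposition 3.5 and Theorem 7.5]{paulsen2002}. Stinespring's theorem
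\cite[Theorem 4.1]{paulsen2002} says that a completely positive map
$\phi:\fA\to B(\cE)$ has the form $V^*\sigma(\cdot)V$ for some unital
$*$-representation $\sigma:\fA\to B(\cH)$ and some bounded operator
$V:\cE\to\cH$. This form can be taken to be \emph{minimal}, meaning that
$\sigma(\fA)V\cE$ spans a dense subspace of $\cH$. If $\phi$ is unital, then $V$
is an isometry and may be regarded as an inclusion.

A \emph{matrix state} of $\M$ is a unital completely contractive map
$\M\to\bM_r$ for some $r\in\bN$.

\begin{lemma}\label{L:matrixstate}
For each $A\in\bM_n(\M)$, there is a matrix state $\psi$ of $\M$ such that
$\|\psi^{(n)}(A)\|=\|A\|$.
\end{lemma}
\begin{proof}
Represent $\fA$ faithfully and unitally on an infinite-dimensional Hilbert space
$\cH$. Any two vectors of $\cH^{(n)}$ lie in $\cF^{(n)}$ for some subspace
$\cF\subset\cH$ of dimension $2n$. Compressing to such subspaces, we see that
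$\|A\|$ is the supremum of $\|\psi^{(n)}(A)\|$ over the matrix states
$\psi:\M\to\bM_{2n}$. These form a compact set in the topology of pointwise
convergence, so the supremum is attained.
\end{proof}

\subsection{Boundary representations and the envelope}

An irreducible $*$-representation $\beta:\fA\to B(\cH)$ is a \emph{boundary
representation} for $\M$ if it is the only unital completely positive map
$\fA\to B(\cH)$ that agrees with $\beta$ on $\M$. A set of $*$-representations of
$\fA$ is \emph{separating} if its direct sum is injective, and $\fA$ is
\emph{RFD} if some set of finite-dimensional $*$-representations is separating.

We write $\fA=\rC^*_e(\M)$ when the following holds: for every unital complete
isometry $\iota:\M\to B(\cH)$, there is a $*$-homomorphism
$\theta:\rC^*(\iota(\M))\to\fA$ such that $\theta\circ\iota$ is the identity on
$\M$. We use this only through a standard consequence.

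\begin{lemma}\label{L:envelope}
Let $\Delta$ be a set of unital $*$-representations of $\rC^*_e(\M)$. Assume that
$\|A\|=\sup_{\sigma\in\Delta}\|\sigma^{(n)}(A)\|$ for all $n\in\bN$ and
$A\in\bM_n(\M)$. Then, $\Delta$ is separating.
\end{lemma}
\begin{proof}
The direct sum $\rho$ of $\Delta$ is completely isometric on $\M$. Hence there is
a $*$-homomorphism $\theta$ on the range of $\rho$ such that $\theta\circ\rho$ is
the identity on $\M$, and therefore on $\rC^*_e(\M)$.
\end{proof}

\subsection{Support projections}

The bidual $\fA^{**}$ is a von Neumann algebra, in which $\M^{\perp\perp}$ is the
weak-$*$ closure of $\M$. Let $\pi$ be a finite-dimensional unital
$*$-representation of $\fA$ with kernel $\fJ$. Its \emph{support projection} is
the central projection $\fs_\pi\in\fA^{**}$ determined by
$\fJ^{\perp\perp}=(I-\fs_\pi)\fA^{**}$. The weak-$*$ continuous extension
$\pi^{**}$ of $\pi$ vanishes on $\fJ^{\perp\perp}$, so we have
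\begin{equation}\label{Eq:support}
\pi^{**}(\fs_\pi)=I\quad\text{and}\quad \fs_\pi\fJ=\{0\}.
\end{equation}

\section{Dilating matrix states to the Choquet boundary}\label{S:dilation}

Fix $r\in\bN$. Let $X$ be the set of completely positive maps $\phi:\fA\to\bM_r$
with $\Tr\phi(I)=1$. Since $\|\phi\|=\|\phi(I)\|\leq1$ for such maps, $X$ is a
compact convex set in the topology of pointwise convergence. For a subspace
$\N\subset\M$, put
\[
X_\N=\{\phi|_\N:\phi\in X\}.
\]
We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{L:extreme}
Let $\N\subset\M$ be a subspace and let $\omega$ be an extreme point of $X_\N$.
Then, there are a boundary representation $\beta:\fA\to B(\cH)$ for $\M$ and an
operator $V:\bC^r\to\cH$ such that
\[
\omega(a)=V^*\beta(a)V,\quad a\in\N.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: choosing an extension of $\omega$.}
The set $F=\{\phi\in X:\phi|_\N=\omega\}$ is a non-empty closed face of $X$. A
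\emph{word} is a finite string of elements of $\M\cup\M^*$. We use the same
symbol for a word and for its product in $\fA$, the empty word having product
$I$. Well-order the words of each length, and let shorter words precede longer
ones. This well-orders the set of all words. Each word $w$ defines a continuous
affine function
\[
f_w(\phi)=\Tr\phi(w^*w),\quad\phi\in X.
\]
Recursively, let $F_w$ be the set of maximizers of $f_w$ on
$G_w=F\cap\bigcap_{v<w}F_v$. The maximizers of a continuous affine function on a
non-empty closed face form a non-empty closed face, and by compactness so does
the intersection of a chain of such faces. Thus $\bigcap_wF_w$ is a non-empty
closed face of $X$. By the Krein--Milman theorem, it contains an extreme point
$\phi$ of $X$. For every word $w$, this point has the following property:
\begin{equation}\label{Eq:max}
\text{if $\phi'\in F$ and $f_v(\phi')=f_v(\phi)$ for all $v<w$, then
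$f_w(\phi')\leq f_w(\phi)$.}
\end{equation}
Indeed, induction on $v$ shows that such a $\phi'$ lies in $F_v$ for all $v<w$.
Hence it lies in $G_w$, where $f_w$ is maximized by $\phi$.

Let $\phi=V^*\beta(\cdot)V$ be a minimal Stinespring form, with $\beta$ acting on
$\cH$. It remains to show that $\beta$ is a boundary representation.

\emph{Step 2: irreducibility.}
This is the standard argument of \cite{arveson1969}. Suppose that a projection
$Q\neq0,I$ commutes with $\beta(\fA)$. By minimality, $QV$ and $(I-Q)V$ are
non-zero, so $t=\|QV\|_2^2$ lies in $(0,1)$. The maps $t^{-1}V^*Q\beta(\cdot)V$
and $(1-t)^{-1}V^*(I-Q)\beta(\cdot)V$ belong to $X$, and $\phi$ is a proper convex
combination of them. Hence both equal $\phi$, which gives
\[
(\beta(c)V)^*(Q-tI)\beta(b)V=V^*(Q-tI)\beta(c^*b)V=0,\quad b,c\in\fA.
\]
By minimality $Q=tI$, which is absurd.

\emph{Step 3: uniqueness of the extension.}
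Let $\Phi:\fA\to B(\cH)$ be a unital completely positive map that agrees with
$\beta$ on $\M$, and hence on $\M^*$. Write $\Phi=P_\cH\rho(\cdot)|_\cH$, where
$\rho$ is a unital $*$-representation of $\fA$ on some $\cK\supset\cH$. We regard
operators into $\cH$ as operators into $\cK$. The map
$\phi'=V^*\rho(\cdot)V=V^*\Phi(\cdot)V$ is completely positive and agrees with
$\phi$ on $\M$, so $\phi'\in F$. We claim that
\begin{equation}\label{Eq:words}
\rho(w)V=\beta(w)V
\end{equation}
for every word $w$. This is clear for the empty word. Let $w=su$, where
$s\in\M\cup\M^*$ and $u$ is a shorter word, and assume the claim for all $v<w$.
For these $v$ we have
\[
f_v(\phi')=\|\rho(v)V\|_2^2=\|\beta(v)V\|_2^2=f_v(\phi),
\]
so \eqref{Eq:max} yields $\|\rho(w)V\|_2\leq\|\beta(w)V\|_2$. On the other hand,
$u<w$, so
\[
P_\cH\rho(w)V=P_\cH\rho(s)\beta(u)V=\Phi(s)\beta(u)V=\beta(w)V.
\]
By the Pythagorean theorem,
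\[
\|\rho(w)V-\beta(w)V\|_2^2=\|\rho(w)V\|_2^2-\|\beta(w)V\|_2^2\leq0,
\]
and the claim follows by induction. The words span a dense subspace of $\fA$, so
\eqref{Eq:words} holds with any element of $\fA$ in place of $w$. Consequently,
\[
\Phi(b)\beta(c)V=P_\cH\rho(b)\rho(c)V=P_\cH\rho(bc)V=\beta(b)\beta(c)V,
\quad b,c\in\fA.
\]
By minimality, $\Phi=\beta$.
\end{proof}

Some selection is necessary in Step 1: Davidson and Hartz \cite{DH2023} showed
that an arbitrary extreme point of $F$ need not produce a boundary
representation. We now pass from extreme points to general matrix states.

\begin{theorem}\label{T:dilation}
Let $\psi:\M\to\bM_r$ be a matrix state and let $\N\subset\M$ be a
finite-dimensional subspace containing $I$. Then, there are boundary
representations $\beta_j:\fA\to B(\cH_j)$ for $\M$, $1\leq j\leq m$, and an
isometry $V:\bC^r\to\cH_1\oplus\dots\oplus\cH_m$ such that
\[
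\psi(a)=V^*(\beta_1(a)\oplus\dots\oplus\beta_m(a))V,\quad a\in\N.
\]
\end{theorem}
\begin{proof}
By Arveson's extension theorem, $r^{-1}\psi|_\N\in X_\N$. The set $X_\N$ is
compact and convex in a finite-dimensional space, so it is the convex hull of its
extreme points by Minkowski's theorem. Applying Lemma \ref{L:extreme} and
absorbing positive scalars into the operators, we obtain boundary representations
$\beta_j$ and operators $V_j:\bC^r\to\cH_j$ with
\[
\psi(a)=\sum_{j=1}^mV_j^*\beta_j(a)V_j,\quad a\in\N.
\]
Let $V$ be the column with entries $V_1,\dots,V_m$. Taking $a=I$ shows that $V$
is an isometry.
\end{proof}

In particular, we recover the theorem of Davidson and Kennedy \cite{DK2015} that
there are sufficiently many boundary representations. We obtain it in the
norm-attaining form of \cite[Theorem 2.10]{CT2020}; see also \cite{kleski2014}.

\begin{corollary}\label{C:norming}
For each $A\in\bM_n(\M)$, there are a boundary representation
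$\beta:\fA\to B(\cH)$ for $\M$ and a finite-dimensional subspace $\cF\subset\cH$
such that
\[
\|A\|=\|\beta^{(n)}(A)\|=\|P_{\cF^{(n)}}\beta^{(n)}(A)|_{\cF^{(n)}}\|.
\]
\end{corollary}
\begin{proof}
Take $\psi$ as in Lemma \ref{L:matrixstate}, and apply Theorem \ref{T:dilation}
with $\N$ spanned by $I$ and the entries of $A$. The range of $V$ lies in
$\cF_1\oplus\dots\oplus\cF_m$ for some finite-dimensional subspaces
$\cF_j\subset\cH_j$. Therefore
\[
\|A\|=\|\psi^{(n)}(A)\|\leq
\max_j\|P_{\cF_j^{(n)}}\beta_j^{(n)}(A)|_{\cF_j^{(n)}}\|.
\]
Since $\|\beta_j^{(n)}(A)\|\leq\|A\|$, an index attaining the maximum has the
required property.
\end{proof}

\section{Peaking phenomena}\label{S:peak}

\subsection{Support projections and local peaking}

Following \cite{CT2020}, an irreducible $*$-representation $\pi$ of $\fA$ is
\emph{locally peaking} for $\M$ if there are $n\in\bN$ and $A\in\bM_n(\M)$ such
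that
\[
\|P_{\cF^{(n)}}\sigma^{(n)}(A)|_{\cF^{(n)}}\|<\|\pi^{(n)}(A)\|
\]
whenever $\sigma:\fA\to B(\cH_\sigma)$ is an irreducible $*$-representation not
unitarily equivalent to $\pi$ and $\cF\subset\cH_\sigma$ is a finite-dimensional
subspace.

We begin with an approximate interpolation lemma. The use of a weight $d$ in its
proof is a classical device; see \cite[Lemma II.12.4]{gamelin1969} and
\cite[Proposition 3.2]{hay2007}.

\begin{lemma}\label{L:approx}
Let $\pi$ be a finite-dimensional unital $*$-representation of $\fA$ with
$\fs_\pi\in\M^{\perp\perp}$, and let $k\in\ker\pi$ be a positive contraction.
Then, there is $u\in\M$ such that $\pi(u)=I$ and $u^*u+k\leq\frac32I$.
\end{lemma}
\begin{proof}
Consider the convex set $C=\{u\in\M:\pi(u)=I\}$. Let $(x_i)$ be a net in $\M$
converging weak-$*$ to $\fs_\pi$. By \eqref{Eq:support}, $\pi(x_i)\to I$ in the
finite-dimensional space $\pi(\M)$. If $L:\pi(\M)\to\M$ is a linear right inverse
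of $\pi|_\M$, then the elements $x_i+L(I-\pi(x_i))$ lie in $C$ and still converge
weak-$*$ to $\fs_\pi$.

Put $d=(\frac32I-k)^{-1/2}$. By the previous paragraph, $\fs_\pi d$ is in the
weak-$*$ closure of $Cd$. Since $d-\sqrt{2/3}\,I\in\ker\pi$, we infer from
\eqref{Eq:support} that $\|\fs_\pi d\|=\sqrt{2/3}<1$. If $Cd$ were disjoint from
the open unit ball of $\fA$, the Hahn--Banach theorem would give $f\in\fA^*$ of
norm one with $\re f\geq1$ on $Cd$. This inequality would persist at $\fs_\pi d$,
which is impossible. Thus $\|ud\|<1$ for some $u\in C$, whence
$u^*u\leq d^{-2}=\frac32I-k$.
\end{proof}

Next we remove the error in Lemma \ref{L:approx} by feeding it back into the
lemma. When $\M$ is an algebra, the resulting statement is a special case of
\cite[Theorem 3.4]{blecher2013}, which is proved there using $M$-ideals.

\begin{proposition}\label{P:peak}
Let $\pi$ be a finite-dimensional unital $*$-representation of $\fA$ with
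$\fs_\pi\in\M^{\perp\perp}$, and let $h\in\ker\pi$ be a positive contraction.
Then, there is $a\in\M$ such that $\pi(a)=I$ and $a^*a\leq I-\frac12h$.
\end{proposition}
\begin{proof}
Put $k_1=h$. Given a positive contraction $k_n\in\ker\pi$, use Lemma
\ref{L:approx} to choose $u_n\in\M$ with $\pi(u_n)=I$ and
$u_n^*u_n+k_n\leq\frac32I$. The self-adjoint element $2(u_n^*u_n+k_n-I)$ lies in
$\ker\pi$ and is at most $I$. Let $k_{n+1}$ be its positive part. Then, $k_{n+1}$
is again a positive contraction in $\ker\pi$, and
\[
u_n^*u_n\leq I-k_n+\tfrac12k_{n+1}.
\]
The sequence $(u_n)$ is bounded, so we may define
$a=\sum_{n=1}^\infty2^{-n}u_n\in\M$. Clearly $\pi(a)=I$. Expanding the inequality
$\sum_n2^{-n}(u_n-a)^*(u_n-a)\geq0$ gives the first estimate in
\[
a^*a\leq\sum_{n=1}^\infty\frac{u_n^*u_n}{2^n}
\leq I-\sum_{n=1}^\infty\left(\frac{k_n}{2^n}-\frac{k_{n+1}}{2^{n+1}}\right)
=I-\frac h2.\qedhere
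\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
The argument applies to any $\fA=\rC^*(\M)$, and in particular to the envelope.
Since $\M$ is separable, so are $\fA$ and $\fJ=\ker\pi$. Let $(h_m)$ be a dense
sequence in the set of positive contractions of $\fJ$, and put
$h=\sum_{m=1}^\infty2^{-m}h_m$. Let $a\in\M$ be given by Proposition
\ref{P:peak}, so that $\|a\|=\|\pi(a)\|=1$.

Let $\sigma:\fA\to B(\cH_\sigma)$ be an irreducible $*$-representation not
unitarily equivalent to $\pi$. The quotient $\fA/\fJ$ is a full matrix algebra,
so it has only one irreducible $*$-representation up to unitary equivalence.
Hence $\sigma(\fJ)\neq\{0\}$. The closed subspace
$\{\xi\in\cH_\sigma:\sigma(\fJ)\xi=\{0\}\}$ is then proper and invariant under
$\sigma(\fA)$, so it is zero. Thus, for each unit vector $\xi\in\cH_\sigma$ there
is $m$ with $\sigma(h_m)\xi\neq0$. It follows that
$\langle\sigma(h)\xi,\xi\rangle>0$, and so
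\[
\|\sigma(a)\xi\|^2\leq1-\tfrac12\langle\sigma(h)\xi,\xi\rangle<1.
\]
If $\cF\subset\cH_\sigma$ is a finite-dimensional subspace, then compactness of
its unit sphere gives
\begin{equation}\label{Eq:peak}
\|P_\cF\sigma(a)|_\cF\|<1=\|\pi(a)\|.
\end{equation}
Therefore $\pi$ is locally peaking for $\M$.

We finish as in \cite[Theorem 3.1]{CT2020}. By Corollary \ref{C:norming}, there
are a boundary representation $\beta$ and a finite-dimensional subspace $\cF$
with $\|P_\cF\beta(a)|_\cF\|=1$. By \eqref{Eq:peak}, $\beta$ is unitarily
equivalent to $\pi$. Hence $\pi$ is a boundary representation.
\end{proof}

\subsection{Strong peaking}

An irreducible $*$-representation $\pi$ of $\fA$ is \emph{strongly peaking} for
$\fA$ if there are $n\in\bN$ and $T\in\bM_n(\fA)$ such that
\[
\sup_\sigma\|\sigma^{(n)}(T)\|<\|\pi^{(n)}(T)\|,
\]
where $\sigma$ ranges over the irreducible $*$-representations not unitarily
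equivalent to $\pi$. The next proof uses the principle that an isolated point
belongs to every dense set. This principle guides \cite{CT2020}; compare also
\cite[Theorem 7.2]{arveson2011} and \cite{DP2020}.

\begin{proof}[Proof of Theorem \ref{T:B}]
Let $\pi$ be strongly peaking for $\fA=\rC^*_e(\M)$, and let $T$ be as above. If
$\Delta$ is a separating set of irreducible $*$-representations, then its direct
sum is completely isometric, so
\[
\sup_{\sigma\in\Delta}\|\sigma^{(n)}(T)\|=\|T\|\geq\|\pi^{(n)}(T)\|.
\]
Hence some member of $\Delta$ is unitarily equivalent to $\pi$.

We apply this twice. Since $\fA$ is RFD, passing to irreducible summands gives a
separating set of finite-dimensional irreducible $*$-representations. Thus $\pi$
is finite-dimensional. By Corollary \ref{C:norming} and Lemma \ref{L:envelope},
there is a separating set of boundary representations. Thus $\pi$ is a boundary
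representation.
\end{proof}

\section{$\rC^*$-liminality and residual finite-dimensionality}\label{S:liminal}

We recall two more definitions from \cite{CT2020}. The space $\M$ is
\emph{$\rC^*$-liminal} if all of its boundary representations on $\rC^*_e(\M)$
are finite-dimensional. A matrix state $\psi:\M\to\bM_r$ is \emph{locally
finite-dimensional} if, for each finite-dimensional subspace $\N\subset\M$
containing $I$, there are a finite-dimensional unital $*$-representation
$\sigma:\rC^*_e(\M)\to B(\cH_\sigma)$ and an isometry $V:\bC^r\to\cH_\sigma$ such
that
\begin{equation}\label{Eq:local}
\psi(a)=V^*\sigma(a)V,\quad a\in\N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:C}]
(i) $\Rightarrow$ (ii): Given $\psi$ and $\N$, apply Theorem \ref{T:dilation}
with $\fA=\rC^*_e(\M)$. Each $\beta_j$ is finite-dimensional by assumption, so we
may take $\sigma=\beta_1\oplus\dots\oplus\beta_m$.

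(ii) $\Rightarrow$ (iii): Let $A\in\bM_n(\M)$. Take $\psi$ as in Lemma
\ref{L:matrixstate}, and let $\N$ be spanned by $I$ and the entries of $A$. If
$\sigma$ is as in \eqref{Eq:local}, then
\[
\|A\|=\|\psi^{(n)}(A)\|\leq\|\sigma^{(n)}(A)\|\leq\|A\|.
\]
Thus every matrix over $\M$ attains its norm in a finite-dimensional unital
$*$-representation of $\rC^*_e(\M)$. By Lemma \ref{L:envelope}, these
representations form a separating set, so $\rC^*_e(\M)$ is RFD.
\end{proof}

\end{document}
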